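\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Lob}{\mathcal L_{\mathrm{ob}}}
\newcommand{\oconv}{\xrightarrow{\mathrm{o}}}
\newcommand{\uoconv}{\xrightarrow{\mathrm{uo}}}
\newcommand{\tconv}[1]{\xrightarrow{\widehat\tau_{#1}}}
\newcommand{\is}{\mathcal A}
\DeclareMathOperator{\Orth}{Orth}

\begin{document}

\title[Uniform and strong convergence of orthomorphisms]{Uniform and strong convergence of orthomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and de Jeu proved that uniform and strong convergence agree on the orthomorphisms of a Dedekind complete vector lattice. This holds for unbounded order convergence, for the Hausdorff uo-Lebesgue topology when there is one, and for order convergence of sequences and of order bounded nets. We obtain their theorem in full from one elementary principle: a separating family of order continuous lattice homomorphisms both preserves and detects convergence, with order boundedness required in the case of order convergence. The proof uses only textbook facts, and it includes the existence and the uniqueness of the topologies involved.
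\end{abstract}

\maketitle

\section{Introduction and overview}

\noindent Let $E$ be a Dedekind complete vector lattice. It carries order convergence, unbounded order convergence and, possibly, a Hausdorff uo-Lebesgue topology. Each of these gives two meanings to the convergence of a net $(T_\alpha)$ of order bounded operators on $E$. The net tends to zero \emph{uniformly} when it does so in the vector lattice $\Lob(E)$, and \emph{strongly} when $(T_\alpha x)$ does so in $E$ for every $x\in E$.

For general operators, the two meanings differ. The main result of Deng and de Jeu \cite[Theorems~9.4, 9.5, 9.7, and~9.10]{DJ21} is that they agree for orthomorphisms, provided that, for order convergence, the net is order bounded or a sequence. Moreover, it is enough to test strong convergence on a set that generates $E$ as a band or, for order convergence of arbitrary sequences, as an ideal. Theorem~\ref{thm:main} below contains all of these statements.

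In \cite{DJ21}, each convergence has a proof of its own. Order convergence is reduced to monotone nets, and is then propagated from the test set to an ideal and from there to a band. The unbounded case combines this with the theorem on regular sublattices in \cite{GTX} and with criteria from \cite{DJ22a,GX}. The topological case goes through absolute strong operator topologies, the unbounded topologies of \cite{DJ22a}, and two approximation lemmas that rest on \cite{T}. The sequel \cite{DJ22b} quotes the theorem, and we know of no other complete proof.

We give one argument for all three convergences. A net $(x_\alpha)$ is unbounded order null precisely when $\limsup_\alpha(\abs{x_\alpha}\wedge\abs{x_\beta})=0$ for every index $\beta$. This condition involves nothing but lattice operations on the terms of the net. For orthomorphisms, these operations are pointwise, so that
\[
\Big[\limsup_\alpha\big(\abs{T_\alpha}\wedge\abs{T_\beta}\big)\Big]\abs{x}=\limsup_\alpha\big(\abs{T_\alpha x}\wedge\abs{T_\beta x}\big).
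\]
The operator in brackets is an orthomorphism, so its kernel is a band. This settles unbounded order convergence, and order convergence of order bounded nets is a special case. It also follows that pointwise convergence in a Hausdorff uo-Lebesgue topology on $E$ defines such a topology on $\Orth(E)$. There is only one, so the topological case needs no further work.

Several ingredients have predecessors. The criterion above is a variant of those of Gao and Xanthos \cite[Lemma~3.2]{GX} and of Li and Chen \cite[Lemma~2.2]{LC}, and is proved by their distributivity argument. Bilokopytov \cite[Section~5]{B} showed that order continuous lattice homomorphisms preserve unbounded order convergence. That an injective one also detects it is \cite[Theorem~3.2]{GTX}, a result which \cite{B} traces back to Papangelou. The uniqueness of a Hausdorff uo-Lebesgue topology is due to Conradie \cite{C} and Taylor \cite{T}. The topology on $\Lob(E)$ and the boundedness argument for sequences are those of \cite{DJ21}. Our contribution is the reduction of the whole theorem to Proposition~\ref{prop:transfer}. None of the results just mentioned is assumed in the proof: we establish what we need of them.

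\smallskip
The plan is the following. Section~\ref{sec:prelim} lists the textbook facts that we use. Section~\ref{sec:hom} proves the principle for families of lattice homomorphisms. Section~\ref{sec:top} constructs the Hausdorff uo-Lebesgue topology on the order bounded operators. Section~\ref{sec:orth} applies the principle to evaluation maps to obtain the theorem, and ends with a corollary and some examples.

\section{Preliminaries}\label{sec:prelim}

\noindent Vector lattices are real and Archimedean. The ideal and the band generated by a set $S$ are $I_S$ and $B_S$.

For a net in a vector lattice $X$, the notation $x_\alpha\oconv0$ means that there is a net $y_\gamma\downarrow0$ such that, for each $\gamma$, eventually $\abs{x_\alpha}\leq y_\gamma$. The notation $x_\alpha\uoconv0$ means that $\abs{x_\alpha}\wedge y\oconv0$ for each $y\in X^+$. The first property implies the second, and the converse holds for order bounded nets. A locally solid linear topology is \emph{o-Lebesgue} (resp.\ \emph{uo-Lebesgue}) if it makes every net with $x_\alpha\oconv0$ (resp.\ $x_\alpha\uoconv0$) converge to zero. In all these senses, a net tends to zero exactly when its moduli do. An \emph{orthomorphism} is an order bounded operator that leaves all bands invariant.

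We use four groups of standard facts.

\begin{enumerate}
\item[(F1)] In a Dedekind complete vector lattice, all bands are projection bands. An order bounded net has a limit superior $\limsup_\alpha x_\alpha\coloneqq\inf_\gamma\sup_{\alpha\geq\gamma}x_\alpha$, and $x_\alpha\oconv0$ if and only if $\limsup_\alpha\abs{x_\alpha}=0$. The maps $x\mapsto x\wedge y$ preserve suprema and infima, and hence limits superior. So do order continuous lattice homomorphisms, since a supremum is the order limit of the finite suprema.

\item[(F2)] A \emph{Riesz pseudo-norm} is a subadditive map $\rho\colon X\to[0,\infty)$ such that $\rho(x)\leq\rho(y)$ whenever $\abs x\leq\abs y$, and $\rho(\lambda x)\to0$ as $\lambda\to0$. Every family of these generates a locally solid linear topology, which is Hausdorff when $0$ is their only common zero. Every locally solid linear topology is generated by its continuous Riesz pseudo-norms. See \cite[Theorem~2.28]{AB03}.

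\item[(F3)] If $F$ is Dedekind complete, then the order bounded operators form a Dedekind complete vector lattice $\Lob(E,F)$. An upward directed subset is bounded above if it is so at each $x\in E^+$. If $T_\alpha\downarrow0$, then $T_\alpha x\downarrow0$ for $x\in E^+$; thus $T\mapsto Tx$ is order continuous. See \cite[Theorems~1.18 and~1.19]{AB06}.

\item[(F4)] If $E$ is Dedekind complete, then the orthomorphisms form a band $\Orth(E)$ in $\Lob(E)$. They are order continuous, and their kernels are bands. For $R,T\in\Orth(E)$ and $x\in E$,
\[
(R\vee T)\abs x=(R\abs x)\vee(T\abs x)\quad\text{and}\quad\abs{Tx}=\abs T\abs x=\big\lvert T\abs x\big\rvert.
\]
See \cite[Theorems~2.40, 2.43--2.45, and~2.48]{AB06}.
\end{enumerate}

\section{Convergence structures and lattice homomorphisms}\label{sec:hom}

\noindent We prepare for the principle with two lemmas. The first says that a net can serve as its own set of test elements.

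\begin{lemma}\label{lem:self}
Let $(x_\alpha)_{\alpha\in\is}$ be a net in a Dedekind complete vector lattice $X$. Then $x_\alpha\uoconv0$ if and only if $\limsup_\alpha(\abs{x_\alpha}\wedge\abs{x_\beta})=0$ for every $\beta\in\is$.
\end{lemma}

\begin{proof}
The condition is necessary by definition. Suppose that it holds. Take $y\in X^+$, and set $z\coloneqq\limsup_\alpha(\abs{x_\alpha}\wedge y)$. For every $\beta$, (F1) gives
\[
z\wedge\abs{x_\beta}=y\wedge\limsup_\alpha(\abs{x_\alpha}\wedge\abs{x_\beta})=0.
\]
Since $z\leq\sup_\beta(\abs{x_\beta}\wedge y)$, it follows that $z=\sup_\beta(z\wedge\abs{x_\beta}\wedge y)=0$.
\end{proof}

The second is the Dedekind complete case of the uniqueness theorem in \cite{C,T}, which is quoted in \cite{DJ21}. It has a direct proof, modelled on the classical Borel--Cantelli argument for the $\varepsilon$--$\delta$ form of absolute continuity. The use of null bands is standard in the theory of Lebesgue topologies; see \cite[Chapter~4]{AB03}.

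\begin{lemma}\label{lem:unique}
A Dedekind complete vector lattice $X$ has at most one Hausdorff uo-Lebesgue topology.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ be two such topologies. By symmetry and (F2), it suffices to show that every $\sigma$-continuous Riesz pseudo-norm $p$ is $\tau$-continuous at zero. Fix $\varepsilon>0$. The $\tau$-continuous Riesz pseudo-norms $\rho$ form a directed set in the pointwise order. Their null ideals $N_\rho\coloneqq\{x:\rho(x)=0\}$ decrease as $\rho$ increases. They are bands because $\tau$ is o-Lebesgue, and their intersection is $\{0\}$.

There is a $\rho$ such that $p<\varepsilon$ on $N_\rho$. If not, choose $x_\rho\in N_\rho$ with $p(x_\rho)\geq\varepsilon$ for every $\rho$. For $y\in X^+$, the element $\limsup_\rho(\abs{x_\rho}\wedge y)$ lies in all these bands, so it is zero. Thus $x_\rho\uoconv0$, which contradicts $p(x_\rho)\geq\varepsilon$.

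For this $\rho$, we claim that there is an $n$ such that $\rho(x)\leq2^{-n}$ implies $p(x)<2\varepsilon$. If not, choose $x_n\geq0$ with $\rho(x_n)\leq2^{-n}$ and $p(x_n)\geq2\varepsilon$ for every $n$. The component $u_n$ of $x_n$ in $N_\rho^{\mathrm d}$ satisfies $\rho(u_n)\leq2^{-n}$ and $p(u_n)>\varepsilon$. For $y\in X^+$, the element $z\coloneqq\limsup_n(u_n\wedge y)$ lies in $N_\rho^{\mathrm d}$. It also lies in $N_\rho$, because
\[
\rho(z)\leq\rho\Big(\sup_{n\geq m}(u_n\wedge y)\Big)=\lim_{k\to\infty}\rho\Big(\sup_{m\leq n\leq k}(u_n\wedge y)\Big)\leq\sum_{n\geq m}2^{-n}
\]
for all $m$. Hence $z=0$. Thus $u_n\uoconv0$, which contradicts $p(u_n)>\varepsilon$. This proves the claim, and with it the lemma.
\end{proof}

When this topology exists, we write $\widehat\tau_X$ for it.

\begin{proposition}\label{prop:transfer}
Let $X$ and $Y$ be Dedekind complete vector lattices, and let $\Phi$ be a non-empty set of order continuous lattice homomorphisms from $X$ into $Y$ that separates the points of $X$. Let $(x_\alpha)_{\alpha\in\is}$ be a net in $X$.
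\begin{enumerate}
\item $x_\alpha\uoconv0$ if and only if $\varphi x_\alpha\uoconv0$ for all $\varphi\in\Phi$.
\item If the net is order bounded, then $x_\alpha\oconv0$ if and only if $\varphi x_\alpha\oconv0$ for all $\varphi\in\Phi$.
\item If $\widehat\tau_Y$ exists, then so does $\widehat\tau_X$, and $x_\alpha\tconv X0$ if and only if $\varphi x_\alpha\tconv Y0$ for all $\varphi\in\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\varphi\in\Phi$ and $\beta\in\is$, (F1) gives
\[
\varphi\Big(\limsup_\alpha\big(\abs{x_\alpha}\wedge\abs{x_\beta}\big)\Big)=\limsup_\alpha\big(\abs{\varphi x_\alpha}\wedge\abs{\varphi x_\beta}\big).
\]
Since $\Phi$ separates points, part~(1) follows from Lemma~\ref{lem:self}. Part~(2) is a special case, as each $\varphi$ preserves order boundedness.

For part~(3), supply $X$ with the weakest topology that makes all $\varphi\colon X\to(Y,\widehat\tau_Y)$ continuous. It is linear and locally solid because the $\varphi$ are lattice homomorphisms, Hausdorff because they separate points, and uo-Lebesgue by part~(1). By Lemma~\ref{lem:unique}, it is $\widehat\tau_X$.
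\end{proof}

\section{The Hausdorff uo-Lebesgue topology on $\Lob(E,F)$}\label{sec:top}

\noindent The theorem also refers to a topology on all order bounded operators. It is built in two stages in \cite[Sections~3 and~4]{DJ21}, but its pseudo-norms can be written down at once.

\begin{proposition}\label{prop:top}
Let $E$ be a vector lattice, and let $F$ be a Dedekind complete vector lattice with a Hausdorff o-Lebesgue topology $\tau_F$. Then $\Lob(E,F)$ has a Hausdorff uo-Lebesgue topology. It is generated by the maps
\[
T\mapsto\rho\big((\abs T\wedge R)x\big),
\]
where $R\in\Lob(E,F)^+$, $x\in E^+$, and $\rho$ is a $\tau_F$-continuous Riesz pseudo-norm.
\end{proposition}

\begin{proof}
These maps are Riesz pseudo-norms, because they increase with $\abs T$ and
\[
\abs{T_1+T_2}\wedge R\leq\abs{T_1}\wedge R+\abs{T_2}\wedge R,\qquad\abs{\lambda T}\wedge R\leq\abs\lambda\abs T.
\]
If they all vanish at $T$, then the choice $R=\abs T$ shows that $T=0$. If $T_\alpha\uoconv0$, then $\abs{T_\alpha}\wedge R\oconv0$. Hence $(\abs{T_\alpha}\wedge R)x\oconv0$ by (F3), and $\rho((\abs{T_\alpha}\wedge R)x)\to0$.
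\end{proof}

\begin{remark}
The refinements in \cite[Theorem~4.3]{DJ21} are not needed below, but they follow in the same way. Let $\mathcal E$ be a vector sublattice of $\Lob(E,F)$ with order continuous inclusion, and let $\mathcal S\subseteq\mathcal E$ and $S\subseteq E$ be non-empty. Allow only positive $R$ in the ideal $I_{\mathcal S}$ of $\mathcal E$ and positive $x\in I_S$. The proof then gives a uo-Lebesgue topology on $\mathcal E$, whether or not $\tau_F$ is Hausdorff. As $(\abs T\wedge R)x$ is increasing and subadditive in $R$ and in $x$, convergence can be tested on the moduli of the elements of $\mathcal S$ and $S$.

For Hausdorff $\tau_F$, this topology is Hausdorff if $I_{\mathcal S}$ is order dense in $\mathcal E$ and $I_S$ separates the points of $\mathcal E$: given $T\neq0$, use an $R\in I_{\mathcal S}$ with $0<R\leq\abs T$. Both conditions are necessary, since the pseudo-norms vanish at each $T$ that is disjoint from $I_{\mathcal S}$ or zero on $I_S$. Finally, by Lemma~\ref{lem:self}, a uo-null net in $\mathcal E$ is uo-null in $\Lob(E,F)$, so $\widehat\tau_{\Lob(E,F)}$ restricts to a Hausdorff uo-Lebesgue topology on $\mathcal E$. It is the only one, as Lemma~\ref{lem:unique} holds for all vector lattices \cite[Theorems~5.5 and~5.9]{T}.
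\end{remark}

\section{Uniform and strong convergence on $\Orth(E)$}\label{sec:orth}

\noindent We come to the theorem of Deng and de Jeu. Its cases (a)--(d) are, in this order, Theorems~9.4, 9.5, 9.7, and~9.10 of \cite{DJ21}.

\begin{theorem}\label{thm:main}
Let $S$ be a non-empty subset of a Dedekind complete vector lattice $E$ such that $B_S=E$, and let $(T_\alpha)_{\alpha\in\is}$ be a net in $\Orth(E)$. Let $\to$ stand for one of the following:
\begin{enumerate}
\item[(a)] order convergence, where the net is order bounded in $\Lob(E)$;
\item[(b)] order convergence, where the net is a sequence and $I_S=E$;
\item[(c)] unbounded order convergence;
\item[(d)] convergence in the Hausdorff uo-Lebesgue topology, where $E$ has such a topology; in this case, $\Orth(E)$ and $\Lob(E)$ have one as well.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $T_\alpha\to0$ in $\Orth(E)$;
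\item $T_\alpha\to0$ in $\Lob(E)$;
\item $T_\alpha s\to0$ in $E$ for all $s\in S$;
\item $T_\alpha x\to0$ in $E$ for all $x\in E$.
\end{enumerate}
In particular, convergence can be tested at a single weak order unit of $E$ in the cases \textup{(a)}, \textup{(c)}, and \textup{(d)}, and at a single strong order unit in case \textup{(b)}.
\end{theorem}

\begin{proof}
As a band, $\Orth(E)$ is Dedekind complete, and its inclusion $\iota$ into $\Lob(E)$ is an order continuous lattice homomorphism. For $x\in E$, define $\varphi_x\colon\Orth(E)\to E$ by $\varphi_x(T)\coloneqq T\abs x$. By (F3) and (F4), this is also an order continuous lattice homomorphism, and $\abs{\varphi_x(T)}=\abs{Tx}$. An orthomorphism that vanishes on $S$ is zero, because its kernel is a band. Hence each of the sets
\[
\{\iota\},\qquad\{\,\varphi_s:s\in S\,\},\qquad\{\,\varphi_x:x\in E\,\}
\]
separates the points of $\Orth(E)$. In the cases (a), (c), and (d), Proposition~\ref{prop:transfer} for these three sets states that part~(1) is equivalent to the parts (2), (3), and (4), respectively. It applies in case (a) because $\sup_\alpha\abs{T_\alpha}$ lies in the band $\Orth(E)$. It applies in case (d) because $\widehat\tau_{\Lob(E)}$ exists by Proposition~\ref{prop:top}, and it then also provides $\widehat\tau_{\Orth(E)}$.

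Case (b) follows from case (a) once each of the four parts is seen to force the sequence $(T_n)$ to be order bounded. Order convergent sequences are order bounded, which takes care of the parts (1) and~(2). Part~(4) implies part~(3), so suppose that the latter holds. Every $x\in E^+$ is dominated by a finite sum $\sum_i\abs{s_i}$ with $s_i\in S$, so $\abs{T_n}x\leq\sum_i\abs{T_ns_i}$ has an upper bound that is independent of $n$. By (F4), the upward directed set of all finite suprema of the $\abs{T_n}$ has the same upper bound at $x$. By (F3), this set is bounded above in $\Lob(E)$.
\end{proof}

The last step works for every pointwise order bounded set of orthomorphisms; it is the proof of the uniform order boundedness principle in \cite[Proposition~6.6]{DJ21}.

The continuity results \cite[Proposition~7.1 and Corollary~7.3]{DJ21} are a further instance of Proposition~\ref{prop:transfer}.

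\begin{corollary}
An orthomorphism $T$ on a Dedekind complete vector lattice $E$ preserves unbounded order convergence and, if $\widehat\tau_E$ exists, $\widehat\tau_E$-convergence.
\end{corollary}

\begin{proof}
By (F4), $\abs T$ is an order continuous lattice homomorphism, and $\abs Tx$ has the same modulus as $Tx$. Apply Proposition~\ref{prop:transfer} with $X=Y=E$ and with $\Phi$ consisting of $\abs T$ and the identity.
\end{proof}

It is shown in \cite[Sections~5 and~9]{DJ21} that order boundedness cannot be omitted in case (a), and that only one of the six implications between uniform and strong convergence holds for general operators. That one, from uniform to strong order convergence, is in (F3). Rank one operators suffice for the negative statements.

\begin{example}
Let $P_m$ be the $m$-th coordinate projection on $c_{00}$. The net $(kP_m)_{(k,m)\in\mathbb N^2}$ of orthomorphisms is eventually zero at each vector. None of its tails is order bounded, so it is not order convergent.
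\end{example}

\begin{example}
Let $E=\ell_\infty$, where $\widehat\tau_E$ is the topology of coordinatewise convergence, and set $T_nx\coloneqq x_ne_1$. The $T_n$ are pairwise disjoint. By Lemma~\ref{lem:self}, they are uo-null, and hence $\widehat\tau_{\Lob(E)}$-null. Since $T_n\mathbf 1=e_1$, they are not strongly null in either sense.

Let $E=\mathrm L_2([0,1])$, where $\widehat\tau_E$ is the topology of convergence in measure, and set $T_nf\coloneqq(\int fr_n)\mathbf 1$, with $r_n$ the Rademacher functions. By Bessel's inequality, $T_nf\oconv0$ for all $f$, so $(T_n)$ is strongly null in all three senses. It is uniformly null in none of them, because $\abs{T_n}$ is the operator $f\mapsto(\int f)\mathbf 1$ for every $n$.
\end{example}

\begin{thebibliography}{11}

\bibitem{AB03}
C.D. Aliprantis and O.~Burkinshaw.
\newblock {\em Locally solid Riesz spaces with applications to economics}.
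\newblock American Mathematical Society, Providence, RI, second edition, 2003.

\bibitem{AB06}
C.D. Aliprantis and O.~Burkinshaw.
\newblock {\em Positive operators}.
\newblock Springer, Dordrecht, 2006.

\bibitem{B}
E.~Bilokopytov.
\newblock Locally solid convergences and order continuity of positive operators.
\newblock {\em J. Math. Anal. Appl.}, 528:127566, 2023. arXiv:2202.02536.

\bibitem{C}
J.~Conradie.
\newblock The coarsest Hausdorff Lebesgue topology.
\newblock {\em Quaest. Math.}, 28(3):287--304, 2005.

\bibitem{DJ21}
Y.~Deng and M.~de~Jeu.
\newblock Convergence structures and locally solid topologies on vector lattices of operators.
\newblock {\em Banach J. Math. Anal.}, 15:57, 2021. arXiv:2008.05379.

\bibitem{DJ22b}
Y.~Deng and M.~de~Jeu.
\newblock Convergence structures and Hausdorff uo-Lebesgue topologies on vector lattice algebras of operators.
\newblock {\em Positivity}, 26:61, 2022.

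\bibitem{DJ22a}
Y.~Deng and M.~de~Jeu.
\newblock Vector lattices with a Hausdorff uo-Lebesgue topology.
\newblock {\em J. Math. Anal. Appl.}, 505:125455, 2022.

\bibitem{GTX}
N.~Gao, V.G. Troitsky, and F.~Xanthos.
\newblock Uo-convergence and its applications to Ces\`aro means in Banach lattices.
\newblock {\em Israel J. Math.}, 220(2):649--689, 2017.

\bibitem{GX}
N.~Gao and F.~Xanthos.
\newblock Unbounded order convergence and application to martingales without probability.
\newblock {\em J. Math. Anal. Appl.}, 415(2):931--947, 2014.

\bibitem{LC}
H.~Li and Z.~Chen.
\newblock Some loose ends on unbounded order convergence.
\newblock {\em Positivity}, 22:83--90, 2018.

\bibitem{T}
M.A. Taylor.
\newblock Unbounded topologies and $uo$-convergence in locally solid vector lattices.
\newblock {\em J. Math. Anal. Appl.}, 472(1):981--1000, 2019.

\end{thebibliography}

\end{document}
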